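# A short proof of the Moishezon–Teicher theorem on the braid group modulo transversal commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tilde B_n$ be the quotient of the braid group by the commutators of transversal half-twists. We give a short proof of its structure theorem by identifying its pure subgroup with the group of signed monomials of even degree in $n$ anticommuting variables. The key step is a one-line lemma about the braid relation. The same lemma gives a short proof of Teicher's criterion for prime elements, with one hypothesis removed.

## 1. Statements and background

Throughout, $n\ge4$, actions are on the right, $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. Let $x_1,\dots,x_{n-1}$ be the Artin generators of $B_n$, and put
$$a_i=x_i^2,\qquad c=[a_1,a_2].$$

A *half-twist* is a conjugate of $x_1$. It is supported near an arc, and it exchanges the two endpoints of that arc. Two half-twists are:

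- *adjacent* if they share exactly one endpoint;
- *consecutive* if they are adjacent and their arcs meet nowhere else;
- *disjoint* if their arcs do not meet;
- *transversal* if their arcs cross once and share no endpoint.

The group $\tilde B_n$ is the quotient of $B_n$ in which transversal half-twists commute. We use the same letters for braids and their images. Let $\tilde P_n$ be the image of the pure braid group $P_n$, and let $\tilde P_{n,0}\subset\tilde P_n$ be the subgroup of exponent sum zero.

### The known theorem

Let $\tilde B_n$ act on a group $G$ by automorphisms, and let $\tau\in G$ be central and invariant, with $\tau^2=1$. An element $g\in G$ is *prime*, with supporting half-twist $X$ and central element $\tau$, if:

- **(P1)** $g^{X^{-1}}=g^{-1}\tau$;
- **(P2)** $h^{Y^{-1}X^{-1}}=h^{-1}h^{Y^{-1}}$ for $h\in\{g,g^X\}$ and every half-twist $Y$ adjacent to $X$;
- **(P3)** $g^Z=g$ for every half-twist $Z$ disjoint from $X$.

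Let $\underline G(n)$ be the group with generators $s_1,u_1,\dots,u_{n-1}$ and the following relations. The commutators $[s_1,u_2]$ and $[u_i,u_{i+1}]$ all equal one central element $\nu$, with $\nu^2=1$. All other pairs of generators commute.

**Theorem A** (Moishezon; Teicher [T, Theorem 6.4 and Corollary 6.5]).

1. The formulas
$$s_1^{x_2}=u_2s_1,\qquad u_k^{x_k}=u_k^{-1}\nu,\qquad u_{k\pm1}^{x_k}=u_ku_{k\pm1},\tag{1}$$
with generators fixed in all other cases, define an action of $\tilde B_n$ on $\underline G(n)$. There is a unique equivariant isomorphism $\tilde P_n\to\underline G(n)$ with $a_1\mapsto s_1$. It sends $c$ to $\nu$ and $\tilde P_{n,0}$ onto $\langle u_1,\dots,u_{n-1}\rangle$.
2. The commutator subgroups are $\tilde P_n'=\tilde P_{n,0}'=\langle c\rangle\cong\mathbb Z/2$. The abelianizations of $\tilde P_n$ and $\tilde P_{n,0}$ are $\mathbb Z^n$ and $\mathbb Z^{n-1}$. The latter has a basis represented by $n-1$ prime elements, any two of which have commutator $c$.
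3. If $X,Y$ are consecutive half-twists, then $X^2Y^{-2}$ is prime, with supporting half-twist $X^Y$ and central element $[X^2,Y^2]=c$. Its orbit generates $\tilde P_{n,0}$.
4. The series $1<\langle c\rangle<\tilde P_{n,0}<\tilde P_n<\tilde B_n$ has quotients $\mathbb Z/2$, $\mathbb Z^{n-1}$, $\mathbb Z$ and $\mathfrak S_n$. In particular, $\tilde B_n$ is virtually solvable.

The normalization $a_1\mapsto s_1$ is that of [T, Lemma 6.3]. Uniqueness requires it, since $s_1\mapsto s_1\nu$, $u_i\mapsto u_i$ is an equivariant automorphism.

### Previous proofs

Auroux, Donaldson, Katzarkov and Yotov [ADKY, Lemma 3.1] state the structure theorem and refer to Moishezon [M, §1] for its proof. I know Moishezon's treatment only through their account. My comparison is therefore with [T], and I know of no shorter proof in the literature.

The proof in [T] first finds generators for the centralizer of a half-twist and develops a theory of prime elements and coherent polarized pairs (§§2–5). It shows that $c$ is central by a long calculation with quadrangles (Proposition 5.2). It then constructs a map to $\underline G(n)$ by induction through $P_n=P_{n-1}\ltimes F_{n-1}$ (Lemma 6.3). Finally, it constructs the inverse map using prime elements.

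### What is new

The proof below needs none of these ingredients. It establishes the following concrete description, from which Theorem A can be read off.

Let $y_1,\dots,y_n$ be invertible variables with $y_iy_j=-y_jy_i$ for $i\ne j$. Put
$$D_n=\Big\{v\in\mathbb Z^n:\sum v_i\text{ is even}\Big\},\qquad M=\{\pm y_1^{v_1}\cdots y_n^{v_n}:v\in D_n\}.$$

**Theorem B.** The group $\tilde B_n$ acts on $M$ by the substitutions
$$x_i:\quad y_i\mapsto y_{i+1},\qquad y_{i+1}\mapsto-y_i,\qquad y_j\mapsto y_j\quad(j\neq i,i+1).\tag{2}$$
There is an equivariant isomorphism $\Lambda:\tilde P_n\to M$ with $\Lambda(a_i)=y_iy_{i+1}$ and $\Lambda(c)=-1$.

The map $\Lambda$ combines two known invariants. One is the vector of total linking numbers of the strands, which is the pure part of the Gauss–Epple homomorphism; see [GC], where its image is computed. The other is the Clifford, or Majorana, braid representation [I, KL]. The new points are the short argument that $c$ is central and the use of these two invariants to obtain the isomorphism directly.

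Sections 2 and 3 prove Theorems B and A. Section 4, which is not needed for them, treats the other principal result of [T].

### Standard facts used

Besides Artin's presentation, we use two textbook facts about the ordinary braid group.

**(F1)** All consecutive pairs are conjugate to $(x_1,x_2)$, and all transversal pairs are conjugate to $(x_2,x_2^{x_1x_3})$. This is the change of coordinates principle [FM, §1.3]. Thus $\tilde B_n$ is obtained from $B_n$ by adding the single relator $[x_2,x_2^{x_1x_3}]$, which is how [ADKY] defines it.

**(F2)** The group $P_n$ is generated by the elements
$$A_{ij}=(x_{j-1}\cdots x_{i+1})\,a_i\,(x_{j-1}\cdots x_{i+1})^{-1},\qquad i<j.$$
Their classes $\alpha_{ij}=\alpha_{ji}$ form a basis of the abelianization of $P_n$ [KT, §1.3]. The coordinates in this basis are the pairwise linking numbers, so conjugation by a braid permutes the indices.

## 2. Proof of Theorem B

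**Lemma.** Let a group act on a set, and let $x,y$ be group elements with $xyx=yxy$. If $y$ fixes both $g$ and $g^x$, then $x$ fixes $g$.

*Proof.* We have $g^x=g^{yxy}=g^{xyx}=g^{xx}$. Apply $x^{-1}$. ∎

### Step 1. The element $c$ is central and $c^2=1$

Conjugating the pair $(x_2,x_2^{x_1x_3})$ by $x_1^{-1}x_2$ gives $(x_1^{a_2},x_3)$. Conjugating it by $x_3^{-1}x_2^{-1}$ gives $(x_3,x_1^{a_2^{-1}})$. So we may take the defining relator of $\tilde B_n$ to be
$$R=[x_1^{a_2},x_3],$$
and in $\tilde B_n$ the element $x_3$ commutes with $x_1$, $x_1^{a_2}$ and $x_1^{a_2^{-1}}$.

Let $\Delta=x_1x_2x_1$. Conjugation by $\Delta$ exchanges $x_1$ and $x_2$, so $\Delta^2=a_1a_2a_1^{x_2}$ commutes with both. Hence
$$c=a_1\,(a_1^{-1})^{a_2^{-1}},\qquad c^{x_2}=[a_1^{x_2},a_2]=[a_2^{-1}a_1^{-1},a_2]=(a_1^{-1})^{a_2}\,a_1 .$$
Both elements commute with $x_3$. By the Lemma, $c$ commutes with $x_2$.

Conjugating by $\Delta$ shows that $c^\Delta=c^{-1}$ commutes with $x_1$. Clearly $c$ commutes with $x_j$ for $j\ge4$. So $c$ is central, and $c=c^\Delta=c^{-1}$.

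### Step 2. The quotient $\tilde P_n/\langle c\rangle$ is $D_n$

The element $a_1$ commutes with $A_{12}$ and with every $A_{ij}$ with $i\ge3$. The remaining generators are
$$A_{2j}=a_2^w,\qquad A_{1j}=a_2^{x_1w},\qquad\text{where } j\ge3,\quad w=x_3^{-1}\cdots x_{j-1}^{-1}.$$
Since $w$ and $x_1w$ commute with $a_1$, the commutator of $a_1$ with each of these generators is a conjugate of $c$, hence equals $c$. So $a_1$ is central in $\tilde P_n/\langle c\rangle$. Its $\tilde B_n$-conjugates are then central too, and they generate that group. Therefore $\tilde P_n'=\langle c\rangle$.

It remains to abelianize the relator. In $B_n$ we have $x_1^{a_2}=px_1$, where $p=a_2^{-1}x_1a_2x_1^{-1}$ is pure and has class $\alpha_{13}-\alpha_{23}$. Thus $R=[p,x_3]$ has class $\alpha_{13}-\alpha_{23}-\alpha_{14}+\alpha_{24}$. By (F2), $\tilde P_n/\langle c\rangle$ is the abelian group with generators $\alpha_{ij}$ and relations
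$$\alpha_{ik}-\alpha_{jk}=\alpha_{il}-\alpha_{jl}\qquad(i,j,k,l\text{ distinct}).\tag{3}$$
(These are the abelianized quadrangle relations of [T].) Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. The assignment $\alpha_{ij}\mapsto e_i+e_j$ respects (3), so it defines an equivariant surjection
$$\ell:\tilde P_n\to D_n .$$

For distinct $j,k\ge2$, consider $\alpha_{jk}-\alpha_{1j}-\alpha_{1k}$. By (3) with $i=1$, this element is unchanged when either index is replaced, so it is independent of $j$ and $k$. Together with $\alpha_{12},\dots,\alpha_{1n}$, it generates $\tilde P_n/\langle c\rangle$. A surjection from an abelian group with $n$ generators onto $D_n\cong\mathbb Z^n$ is an isomorphism. Hence
$$\ker\ell=\{1,c\}.\tag{4}$$

### Step 3. Detecting $c$

Let $C$ be the real Clifford algebra on pairwise anticommuting generators $\gamma_1,\dots,\gamma_n$ with $\gamma_i^2=1$. Put $r_i=(1+\gamma_i\gamma_{i+1})/\sqrt2$. Then
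$$r_i^{-1}=(1-\gamma_i\gamma_{i+1})/\sqrt2,\qquad r_i^2=\gamma_i\gamma_{i+1}.$$
For $\gamma\in\{\gamma_i,\gamma_{i+1}\}$ we have $r_i^{-1}\gamma r_i=\gamma r_i^2$. So conjugation by $r_i$ sends $\gamma_i\mapsto\gamma_{i+1}\mapsto-\gamma_i$, and it fixes the other $\gamma_j$. It follows that
$$r_i^{r_j}=r_i\quad(|i-j|\ge2),\qquad r_i^{r_{i+1}r_i}=r_{i+1},\qquad r_1^{r_2^2}=r_1^{-1}.$$
The first two identities are Artin's relations, and the third shows that the $r_i$ satisfy the relator $R$. Thus $x_i\mapsto r_i$ defines a homomorphism $\rho:\tilde B_n\to C^\times$, and
$$\rho(c)=[\gamma_1\gamma_2,\gamma_2\gamma_3]=-1.$$

Adjoin central variables $t_i$, and realize $M$ inside $C[t_1^{\pm1},\dots,t_n^{\pm1}]$ by $y_i=t_i\gamma_i$. Let $\tilde B_n$ act by permuting the $t_i$ and conjugating $C$ through $\rho$. This gives the action (2). Define
$$\Lambda(p)=t^{\ell(p)}\rho(p)\qquad(p\in\tilde P_n),$$
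where $t^v=t_1^{v_1}\cdots t_n^{v_n}$.

This is an equivariant homomorphism with $\Lambda(a_i)=y_iy_{i+1}$ and $\Lambda(c)=-1$. By (4), it is injective. Its image lies in $M$, because the conjugates of $a_1$ generate $\tilde P_n$. The image contains $-1$ and maps onto $M/\{\pm1\}=D_n$, so it equals $M$. ∎

## 3. Proof of Theorem A

Identify $\tilde P_n$ with $M$. Exponent sum becomes total degree, since both equal $2$ on the conjugates of $a_1$. So $\tilde P_{n,0}$ consists of the signed monomials of degree zero. Elements of $M$ with exponent vectors $v,w$ have commutator
$$(-1)^{\sum_{i\ne j}v_iw_j}=(-1)^{v\cdot w}.\tag{5}$$

### The presentation

Put
$$s_1=y_1y_2,\qquad u_i=y_{i+1}y_i^{-1},\qquad \nu=-1.$$
By (5), these elements satisfy the relations of $\underline G(n)$. Those relations bring every word to the form
$$\nu^\varepsilon s_1^{k_0}u_1^{k_1}\cdots u_{n-1}^{k_{n-1}},\qquad\varepsilon\in\{0,1\}.$$
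The vectors $e_{i+1}-e_i$ form a basis of the sum-zero lattice, and adding $e_1+e_2$ gives a basis of $D_n$. So these words correspond bijectively to the elements of $M$. Hence $\underline G(n)\cong M$. Since $[u_1,u_2]=-1$, we also get $\tilde P_{n,0}=\langle u_1,\dots,u_{n-1}\rangle$ and $\tilde P_{n,0}'=\{\pm1\}$.

The substitutions (2) give
$$\begin{aligned}
s_1^{x_2}&=y_1y_3=u_2s_1, & u_k^{x_k}&=-y_ky_{k+1}^{-1}=u_k^{-1}\nu,\\
u_{k-1}^{x_k}&=y_{k+1}y_{k-1}^{-1}=u_ku_{k-1},\qquad & u_{k+1}^{x_k}&=-y_{k+2}y_k^{-1}=u_ku_{k+1},
\end{aligned}$$
and they fix the generators in all other cases. This is the action (1). The isomorphism is unique because the orbit of $a_1$ generates $\tilde P_n$.

This proves parts 1, 2 and 4, apart from the assertion about prime elements.

### Prime elements

We claim that for every $b\in\tilde B_n$, the element $g=u_1^b$ is prime, with supporting half-twist $X=x_1^b$ and central element $-1$.

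Put $\xi=y_1^b$ and $\eta=y_2^b$, so that $g=\eta\xi^{-1}$. Up to sign, $\xi$ and $\eta$ are the variables indexed by the endpoints of $X$. The half-twist $X$ sends $\xi\mapsto\eta\mapsto-\xi$ and fixes the other variables. Since $b$ is arbitrary, every half-twist acts in this way on its own endpoints. This gives (P3). Also $g^{X^{-1}}=-\xi\eta^{-1}=-g^{-1}$, which is (P1).

For (P2), it suffices to treat $h=g$, because replacing $b$ by $x_1b$ keeps $X$ and replaces $g$ by $g^X$. If $Y$ is adjacent to $X$, then $Y^{-1}$ fixes one of $\xi,\eta$ and sends the other to a third signed variable $\zeta$. The two cases are:

| Action of $Y^{-1}$ | $g^{Y^{-1}}$ | $g^{Y^{-1}X^{-1}}$ | $g^{-1}g^{Y^{-1}}$ |
|---|---|---|---|
| $\xi\mapsto\zeta$ | $\eta\zeta^{-1}$ | $\xi\zeta^{-1}$ | $\xi\eta^{-1}\eta\zeta^{-1}=\xi\zeta^{-1}$ |
| $\eta\mapsto\zeta$ | $\zeta\xi^{-1}$ | $-\zeta\eta^{-1}$ | $\xi\eta^{-1}\zeta\xi^{-1}=-\zeta\eta^{-1}$ |

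The last two columns agree, which proves the claim.

The orbit of $u_1$ contains the elements $y_jy_1^{-1}=u_1^{x_2\cdots x_{j-1}}$ for $2\le j\le n$. Their exponent vectors form a basis of the sum-zero lattice. By (5), any two of them have commutator $-1$. This completes part 2 and shows that the orbit generates $\tilde P_{n,0}$.

Finally,
$$a_1a_2^{-1}=-y_1y_3^{-1}=u_1^{x_1x_2}$$
lies in this orbit, and its supporting half-twist is $x_1^{x_1x_2}=x_1^{x_2}$. This is part 3 for the pair $(x_1,x_2)$. The general case follows by conjugation, using (F1). ∎

## 4. The criterion for prime elements

The following is [T, Proposition 7.1], whose proof there takes eight lemmas. That statement also assumes $\tau^{a_1}=\tau$, which we do not need.

**Theorem C.** Let $n\ge5$, let $\tilde B_n$ act on a group $G$ by automorphisms, and let $S\in G$. Put $\tau=SS^{x_1^{-1}}$ and $T=S^{x_2^{-1}}$. Suppose that:

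- **(a)** the orbit of $S$ generates $G$;
- **(b)** $h^{x_2^{-1}x_1^{-1}}=h^{-1}h^{x_2^{-1}}$ for $h\in\{S,S^{x_1}\}$;
- **(c)** $\tau^{x_1}=T^{-1}\tau^{-1}T$;
- **(d)** $S$ is fixed by $c$ and by $x_j$ for all $j\ge3$.

Then $S$ is prime, with supporting half-twist $x_1$ and central element $\tau$.

*Proof.* By (a) and (d), the central element $c$ acts trivially on $G$. By (4), pure braids therefore act through $D_n$, and we write $g^v$ for the action of $v\in D_n$. By (d), the vectors $e_i+e_j$ with $3\le i<j$ fix $S$. Since $n\ge5$, they generate all vectors of $D_n$ supported on $\{3,\dots,n\}$. In particular, $e_3-e_4$ fixes $S$.

*The element $\tau$ is invariant.* We have $S^{x_1^{-1}}=S^{-1}\tau$, which is (P1), and (b) gives $T^{x_1^{-1}}=S^{-1}T$. Hence $T^{a_1^{-1}}=\tau^{-1}T$. Applying $x_2$ and rearranging gives
$$\tau^{x_2}=S\,(S^{-e_1-e_3})^{-1}.\tag{6}$$
Each $x_j$ with $j\ge3$ fixes $S$ and commutes with $x_1$, so it fixes $\tau$ and $\tau^{x_1}$. Now apply the Lemma three times.

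1. Since $S^{-e_1-e_4}=S^{-e_1-e_3}$, equation (6) shows that $x_3$ fixes $\tau^{x_2}$. So $x_2$ fixes $\tau$.
2. By (c), $\tau^{x_1x_2}=S^{-1}\tau^{-1}S$, which $x_3$ fixes. So $x_2$ fixes $\tau^{x_1}$.
3. Since $x_2$ fixes both $\tau$ and $\tau^{x_1}$, the element $x_1$ fixes $\tau$.

*The element $\tau$ is central and $\tau^2=1$.* By (c) and invariance, every element of the orbit of $S$ conjugates $\tau$ to $\tau^{-1}$. But $T=S\,T^{x_1^{-1}}$ is both such an element and a product of two of them. So $\tau=\tau^{-1}$, and $\tau$ is central by (a).

*Axiom (P3).* Let $W=\langle x_1,x_3,\dots,x_{n-1}\rangle$. This subgroup centralizes $x_1$ and maps onto the stabilizer of $\{1,2\}$ in $\mathfrak S_n$. If $x_1^b$ and $x_1^{b'}$ have the same endpoints, then $b'\in Wb\tilde P_n$. So half-twists with the same endpoints are conjugate by a pure braid.

Applying (P1) twice shows that $a_1$ fixes $S$, and (6) gives $S^{-e_1-e_3}=S\tau$. The vectors $e_1+e_2$ and $e_1+e_3$, together with the vectors of $D_n$ supported on $\{3,\dots,n\}$, generate $D_n$. So pure braids preserve the set $\{S,S\tau\}$.

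A half-twist $Z$ disjoint from $x_1$ has the form $Z_0^p$, with $Z_0\in\langle x_3,\dots,x_{n-1}\rangle$ and $p$ pure. Since $Z_0$ fixes both $S$ and $S\tau$, we get $S^Z=S$.

*Axiom (P2).* A half-twist $Y$ adjacent to $x_1$ has the form $x_2^{pw}$, with $p$ pure and $w\in W$. Choose $k$ so that $\ell(pa_1^{-k})$ has equal second and third coordinates. By (4), $pa_1^{-k}$ commutes with $x_2$ modulo $c$. So $Y$ acts on $G$ as $x_2^{w'}$, where $w'=a_1^kw\in W$. The element $w'$ commutes with $x_1$ and permutes $\{S,S^{x_1}\}$. Applying it to (b) gives (P2). ∎
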